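\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the moment conjecture for high derivatives of the Riemann zeta function and on mesoscopic scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
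\maketitle

\begin{abstract}
Random matrix theory predicts an asymptotic formula for the $2s$-th moment of $\zeta^{(n)}$ on the critical line, which is known only for $s=1$ and $s=2$. We prove that for every real $s>0$ the prediction is correct up to a relative error smaller than any power of $1/n$. This gives an asymptotic formula on the critical line when $n\to\infty$, however slowly. We also prove the conjectured asymptotics for all positive moments of $\zeta$ and $\zeta'$ on the line $\sigma$, whenever $\sigma\to\frac12$ and $(\sigma-\frac12)\log T\to\infty$. This range is optimal and answers a question of Simm and Wei. The results are unconditional for $s\le2$ and assume the Riemann hypothesis for $s>2$. The lower bounds, with the same constants, are unconditional for all $s$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Write $\Lambda_N(z)=\det(I-zU^\dagger)$ for the characteristic polynomial of a CUE matrix $U$, that is, a Haar distributed element of $\mathbb U(N)$. For a real $s>0$ and an integer $n\ge0$, the moment conjecture states that as $T\to\infty$,
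\begin{equation}\label{conj}
\frac1T\int_T^{2T}|\zeta^{(n)}(\tfrac12+it)|^{2s}dt\sim a_s\,\E|\Lambda_N^{(n)}(1)|^{2s},\qquad N=\lfloor\log T\rfloor,
\end{equation}
with the arithmetic factor
\[
a_s=\prod_p(1-p^{-1})^{s^2}\sum_{m\ge0}\Big(\frac{\Gamma(s+m)}{m!\,\Gamma(s)}\Big)^2p^{-m}.
\]
The case $n=0$ is due to Keating and Snaith \cite{KS}. For $n=1$ see \cite{Hu,CRS,AKW}, and for higher derivatives see \cite{KW,AGKW}.

The left-hand side of \eqref{conj} has been evaluated for $s=1$ and $s=2$ \cite{In,C88}. To our knowledge, only bounds are available for any other $s$, even under the Riemann hypothesis (RH); see \cite{HS,CH,DP}. The bound that we need is
\begin{equation}\label{U}
\int_0^T|\zeta(\tfrac12+it)|^{2s}dt\ll_s T(\log T)^{s^2}.\tag{U}
\end{equation}
Heap, Radziwi\l\l\ and Soundararajan \cite{HRS} proved \eqref{U} unconditionally for $0<s\le2$. Harper \cite{Ha}, refining Soundararajan \cite{So}, proved it under RH for all $s>0$.

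In this paper we show that \eqref{U} alone forces the conjectured asymptotics in two regimes: for high derivatives on the critical line, and at every mesoscopic distance from that line. Thus \emph{each result below that assumes \eqref{U} is unconditional for $0<s\le2$, and holds under RH for all $s>0$.}

\subsection{High derivatives on the critical line}

Let $\mathcal R_{s,n}(T)$ be the left-hand side of \eqref{conj} divided by the right-hand side.

\begin{theorem}\label{th:main}
Let $s>0$ satisfy \eqref{U}. For every $A>0$ there are constants $C$ and $n_0$ such that for all $n\ge n_0$,
\begin{equation}\label{main}
\limsup_{T\to\infty}|\mathcal R_{s,n}(T)-1|\le Cn^{-A}.
\end{equation}
\end{theorem}
\begin{proof}See Section \ref{se:cue}.\end{proof}

We do not obtain \eqref{conj} exactly for any fixed $n$. The theorem says that its two sides have the same complete expansion in powers of $1/n$. The hypothesis cannot be weakened, because \eqref{main} implies \eqref{U}; see Remark \ref{rem:nec}. The next result describes the expansion and allows $n$ to grow with $T$.

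\begin{theorem}\label{th:exp}
There are polynomials $c_j(s)$, with $c_0=1$ and $c_1(s)=-s^2(s+1)/4$, such that the following holds. Let $s>0$ satisfy \eqref{U} and let $A\ge1$ be an integer. Then there are $n_0,\delta_0>0$ such that, uniformly for $n_0\le n\le\delta_0\log T$,
\[
\frac1T\int_T^{2T}|\zeta^{(n)}(\tfrac12+it)|^{2s}dt=\frac{a_s(\log T)^{s^2+2ns}}{(2n)^{s^2}}\bigg(\sum_{j=0}^{A-1}\frac{c_j(s)}{n^j}+O\Big(n^{-A}+\Big(\frac n{\log T}\Big)^{\min(1,2s)}\Big)\bigg).
\]
\end{theorem}
\begin{proof}See Section \ref{se:line}.\end{proof}

This is an asymptotic formula whenever $n\to\infty$ and $n=o(\log T)$. For example, it evaluates the mean of $|\zeta^{(n)}(\frac12+it)|$ unconditionally, and the sixth and all higher moments under RH. For $s=1$ it agrees with Ingham's constant $1/(2n+1)$. For $s=2$ the leading term $a_2/(16n^4)$ was found by Conrey \cite{C88}.

\subsection{Mesoscopic and microscopic regimes}

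Simm and Wei \cite{SW} computed the limiting moments of $\Lambda_N'(z)$ for $|z|<1$. From these they conjectured a formula for the moments of $\zeta'(\sigma+it)$, in which first $T\to\infty$ and then $\sigma\to\frac12$. They verified it for integer $s$, assuming the Lindel\"of hypothesis when $s\ge3$; higher derivatives are treated in \cite{GMS}. Najnudel and Wei \cite{NW} recently proved the conjecture for $\Re s>0$ under the Lindel\"of hypothesis, and unconditionally for $0<\Re s<2$.

In these results $\sigma$ is fixed while $T\to\infty$. In \cite[Section 1.3.2]{SW} the authors ask what happens when $\sigma$ depends on $T$. They predict that for integer $s$ the formula persists down to $\sigma-\frac12=(\log T)^{-\alpha}$, for any $\alpha<1$. We prove this for real $s$ and in a larger range.

\begin{theorem}\label{th:meso}
Let $s>0$ satisfy \eqref{U} and let $0\le h\le s$. If $\sigma\to\frac12$ and $(\sigma-\frac12)\log T\to\infty$, then
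\begin{equation}\label{meso}
\frac1T\int_T^{2T}|\zeta(\sigma+it)|^{2s-2h}|\zeta'(\sigma+it)|^{2h}dt\sim a_s\frac{e^{-s^2}\Gamma(h+1)\,{}_1F_1(h+1,1;s^2)}{(2\sigma-1)^{s^2+2h}}.
\end{equation}
\end{theorem}

The range is optimal. If $2\sigma-1=c/\log T$ with $c$ fixed, then already for $s=1$ and $h=0$ the ratio of the two sides tends to $1-e^{-c}$ \cite{In}.

Theorem \ref{th:meso} is a special case of a statement about arbitrary homogeneous functionals. Let $\cN_1,\cN_2,\dots$ be independent standard complex normal variables, and let $G(z)=\sum_{k\ge1}\cN_kz^k/\sqrt k$. This is the limit of $\log\Lambda_N$ used in \cite{SW}. Put
\begin{equation}\label{Es}
\cE_s(w)=\exp\Big(s\log\frac2{1+w}+G\Big(\frac{1-w}{1+w}\Big)\Big),\qquad\Re w>0.
\end{equation}

\begin{theorem}\label{th:func}
Let $s>0$ satisfy \eqref{U}. Let $\cK\subset\{\Re w>0\}$ be compact, and let $\Psi:C(\cK)\to\mathbb C$ be continuous with $\Psi(cf)=|c|^{2s}\Psi(f)$ for all $c\in\mathbb C$. If $\delta\to0$ and $\delta\log T\to\infty$, then
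\[
\frac1T\int_T^{2T}\Psi\big(w\mapsto\zeta(\tfrac12+\delta w+it)\big)\,dt=\frac{a_s}{(2\delta)^{s^2}}\big(\E\Psi(\cE_s)+o(1)\big).
\]
\end{theorem}

This covers joint moments, with non-negative exponents, of any number of derivatives at any number of shifts. We also confirm the order of magnitude predicted in \cite{SW} on microscopic scales.

\begin{corollary}\label{cor:micro}
Let $s>0$ satisfy \eqref{U}. There is $\delta_0>0$ such that for large $T$, uniformly for $\frac12<\sigma\le\frac12+\delta_0$,
\[
\frac1T\int_T^{2T}|\zeta'(\sigma+it)|^{2s}dt\asymp\min\Big(\log T,\frac1{2\sigma-1}\Big)^{s^2+2s}.
\]
\end{corollary}
\begin{proof}[Proof of Theorems \ref{th:meso} and \ref{th:func} and Corollary \ref{cor:micro}]See Section \ref{se:off}.\end{proof}

\subsection{Unconditional lower bounds}

For the lower bounds no hypothesis is needed.

\begin{theorem}\label{th:low}
Let $s>0$ be arbitrary. For every $A>0$ there are $C$ and $n_0$ such that
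\[
\liminf_{T\to\infty}\mathcal R_{s,n}(T)\ge1-Cn^{-A}\qquad(n\ge n_0).
\]
Moreover, for $h\in\{0,s\}$ and $\sigma$ as in Theorem \ref{th:meso}, the left-hand side of \eqref{meso} is at least $1+o(1)$ times the right-hand side.
\end{theorem}
\begin{proof}See Section \ref{se:low}.\end{proof}

\subsection{The method and its relation to earlier work}

The main step is Proposition \ref{pr:approx}. It shows that at distance $\delta$ from the critical line, $\zeta$ is close in $L^{2s}$ to a short Euler product. Using \eqref{U} there loses a power of $\delta\log T$, but the tail of the Dirichlet series saves more than any such power. The argument uses no information about zeros, which is why it is unconditional for $s\le2$. To reach the critical line, we use Cauchy's formula and the functional equation to write $\zeta^{(n)}$ as an average of $\zeta$ at distance $n/\log T$ from the line.

Several of the ideas come from earlier work.
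\begin{itemize}
\item Splitting the primes into blocks and truncating the exponential series is the method of Harper \cite{Ha} and of Radziwi\l\l\ and Soundararajan \cite{RS}; see also \cite{HRS}.
\item The comparison of moments on and off the line goes back to Heath-Brown \cite{HB} and Conrey and Ghosh \cite{CG}. Together with \eqref{U}, their methods would give the case $h=0$ of \eqref{meso} for rational $s$, or under RH.
\item The change of measure behind the factor $\E|s+\cN_1|^{2h}$ was carried out for the random Euler product in \cite{NW}.
\item That repeated differentiation acts like a shift is familiar from Conrey's work \cite{C83,C88}.
\item The lower bounds use a twisted first moment, following Rudnick and Soundararajan \cite{RuS}; see also \cite{HS}.
\end{itemize}

\section{Short Euler products and non-integer moments}\label{se:euler}

In this section we construct a modified Euler product whose moments over $t$ can be computed for all exponents. The hypothesis \eqref{U} is not used.

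Fix $s>0$ and a closed disc $\cD\subset\{\Re w>0\}$ with $1$ in its interior, and let $x_0=\frac12\min_{\cD}\Re w$. For $\delta>0$ put
\[
L=\log T,\qquad b=(\delta L)^{1/4},\qquad X=e^{b/\delta},\qquad\cA=a_s(2\delta)^{-s^2}.
\]
We always assume that $\delta$ is small and $b$ is large in terms of the fixed parameters. Constants $c,C>0$ and implied constants may depend on those parameters, but not on $T$ or $\delta$.

Let $\omega=(\omega_p)_p$ be independent and uniform on the unit circle, and extend it to a completely multiplicative function $\omega(m)$. We write $\E$ and $\|\cdot\|_r$ for the mean and the $L^r$ norm in $\omega$. We write $\av\cdot$ for the mean over $t$ in an interval $J\subset[T,2T]$ of length at least $T/2$. Inside $\av\cdot$, functions of $\omega$ are evaluated at $\omega_p=p^{-it}$.

A \emph{polynomial of length $M$} is a linear combination of the characters $\omega(k)\overline{\omega(k')}$ with $k,k'\le M$. If $Q$ has length $T^{1/10}$, then for every integer $m\ge1$,
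\begin{equation}\label{mv}
\av{\omega(m)Q}=\E[\omega(m)Q]+O(T^{-7/10}\E|Q|).
\end{equation}
Indeed, $Q$ has at most $T^{1/5}$ Fourier coefficients, each bounded by $\E|Q|$, and $|\log(mk/k')|\ge1/(2k')$ when $mk\ne k'$.

We often use that $|f|^r$ is subharmonic for holomorphic $f$ and any $r>0$. Its supremum on a set is therefore at most $(\pi\rho^2)^{-1}$ times its area integral over the $\rho$-neighbourhood of the set.

\subsection{The random Euler product}

Let
\[
\cL(w)=-\sum_{p\le X}\log(1-\omega_pp^{-1/2-\delta w}).
\]
By a \emph{functional} we mean a map $\lambda(f)=\int f\,d\mu_1+\int\bar f\,d\mu_2$, where $\mu_1,\mu_2$ are complex measures on $\cD$ whose total variations sum to at most a fixed number $q$. Its \emph{masses} are $\mu_1(\cD)$ and $\mu_2(\cD)$, and it is \emph{balanced} if both equal $s$. If $\lambda$ has real masses $m_1,m_2$, then $\Re\lambda$ is a functional with both masses equal to $(m_1+m_2)/2$.

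\begin{lemma}\label{le:euler}
(i) If $\lambda$ is balanced, then
\[
\E e^{\lambda(\cL)}=a_s\delta^{-s^2}\Big(\exp\Big(-\iint\log(w+\overline{w'})\,d\mu_1(w)\,d\mu_2(w')\Big)+O(\delta+e^{-cb})\Big).
\]
(ii) For fixed real $K$, for $w\in\cD$ and for $\Re w'\ge x_0$,
\[
\E\big|e^{K\cL(w')+(s-K)\cL(w)}\big|^2\ll\cA\,(2+|w'|)^C.
\]
\end{lemma}

\begin{proof}
Put $\alpha_r=\int p^{-r\delta w}d\mu_1$ and $\beta_r=\int p^{-r\delta\bar w}d\mu_2$. The mean in (i) is the product over $p\le X$ of
\[
\E\exp\Big(\sum_{r\ge1}\frac{\alpha_r\omega_p^r+\beta_r\overline{\omega_p}^{\,r}}{rp^{r/2}}\Big)=e^{\alpha_1\beta_1/p}g_p(\delta),\qquad g_p(\delta)=1+O(p^{-2}).
\]
The bound for $g_p$ holds for all $\delta\ge0$. It also holds for complex $|\delta|\le c/\log p$, where $g_p$ is holomorphic. Hence $g_p(\delta)-g_p(0)\ll\delta p^{-2}\log p$, and
\[
\prod_{p\le X}g_p(\delta)=\prod_pg_p(0)+O(\delta+X^{-1})=a_se^{-s^2B}+O(\delta+X^{-1}),
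\]
where $B=\sum_p(p^{-1}+\log(1-p^{-1}))$. For $v=w+\overline{w'}$ with $w,w'\in\cD$, comparison with $\log\zeta(1+\delta v)$ gives
\[
\sum_{p\le X}p^{-1-\delta v}=-\log\delta-\log v+B+O(\delta+e^{-cb}).
\]
Integrating this against $d\mu_1\,d\mu_2$ proves (i).

In (ii) the same factorization bounds the mean by $O(\exp\sum_{p\le X}|\alpha_1|^2/p)$, where now $\alpha_1=Kp^{-\delta w'}+(s-K)p^{-\delta w}$. For $\log p\le1/\delta$ we have
\[
|\alpha_1|^2\le s^2+C\min\big(1,\delta(2+|w'|)\log p\big),
\]
and for larger $p$ we have $|\alpha_1|^2\ll p^{-2x_0\delta}$. By Mertens' estimates, the sum is at most $s^2\log(1/\delta)+C\log(2+|w'|)$.
\end{proof}

\subsection{Approximation by polynomials}

For $j\ge0$ let $X_j=X^{e^{-j}}$ and $\ell_j=\lceil b\rceil+j$, and let $I_j$ be the set of primes in $(X_{j+1},X_j]$. We use only the finitely many non-empty $I_j$. They satisfy $\sum_{p\in I_j}1/p\ll1$. Let $\cL_j$ be the part of $\cL$ with $p\in I_j$, and let
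\[
P_j(w)=\sum_{p\in I_j}\sum_{r\le\ell_j}\frac{\omega_p^r}{rp^{r(1/2+\delta w)}}=\cL_j(w)+O(2^{-\ell_j/2}),\qquad\Re w\ge0.
\]
Let $\mathcal C$ be the circle concentric with $\cD$ whose radius is larger by $x_0$. By Cauchy's formula there is a constant $C_0$ with
\[
\sup_{\cD}|P_j|^2\le V_j:=C_0\int_{\mathcal C}|P_j(w)|^2|dw|.
\]
Both $P_j(w)$ and $\cL_j(w)$ are sums of independent centred variables of size $O(p^{-1/2})$. Hoeffding's and Minkowski's inequalities therefore give, uniformly in $j$, $r\ge1$ and $\Re w\ge0$,
\begin{equation}\label{subg}
\|\cL_j(w)\|_r\ll\sqrt r,\qquad\|V_j\|_r\ll r.
\end{equation}
In particular $|\cL_j(w)|$ and $\sqrt{V_j}$ have bounded exponential moments of every fixed order.

Our modified Euler product is $e^P$, in which the unusually large blocks are omitted:
\[
P(w)=\sum_j\mathbf 1(V_j\le\ell_j^{3/2})\,P_j(w).
\]

\begin{lemma}\label{le:poly}
Let $\lambda$ be a functional and let $1\le\theta\le2$. There are polynomials $Q_\lambda$ and $\Delta_{\lambda,\theta}$, of length $T^{O(1/b)}$ and involving only primes $p\le X$, such that
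\begin{equation}\label{sand}
|e^{\lambda(P)}-Q_\lambda|^\theta\le\Delta_{\lambda,\theta}\qquad\text{for every }\omega.
\end{equation}
Moreover, let $r\ge1$ be fixed, and let $F=1$ or $F=e^{\cL(w')}$ with $\Re w'\ge0$. Then, uniformly in $w'$,
\begin{equation}\label{rel}
\|F(Q_\lambda-e^{\lambda(\cL)})\|_r\ll e^{-cb}\|Fe^{\lambda(\cL)}\|_r,\qquad\|F\Delta_{\lambda,\theta}\|_r\ll e^{-cb}\|Fe^{\theta\lambda(\cL)}\|_r.
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell_j$ and
\[
f_j=\exp\big(\mathbf 1(V_j\le\ell^{3/2})\lambda(P_j)\big),\qquad Q_j(\lambda)=\sum_{k<2\ell}\frac{\lambda(P_j)^k}{k!},\qquad R_j=\Big(\frac{2V_j}{\ell^{3/2}}\Big)^{\ell}.
\]
We claim that $|f_j-Q_j(\lambda)|\le R_j$. Recall that $|\lambda(P_j)|\le q\sqrt{V_j}$ and that $\ell\ge b$ is large. If $V_j\le\ell^{3/2}$, the difference is a Taylor remainder, and is at most $e^{q\ell^{3/4}}(q^2V_j)^\ell/(2\ell)!\le R_j$. Otherwise $f_j=1$, and the difference is at most $(V_j/\ell^{3/2})^\ell e^{q\ell^{3/4}}\le R_j$.

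Applying the claim to $\theta\Re\lambda$ gives $|f_j|^\theta\le W_j:=Q_j(\theta\Re\lambda)+R_j$. By the mean value theorem,
\[
(|f_j|+R_j)^\theta\le|f_j|^\theta+R_j',\qquad R_j':=2R_j(2+W_j+R_j).
\]
Set $Q_\lambda=\prod_jQ_j(\lambda)$. Since $(x-y)^\theta\le x^\theta-y^\theta$ for $x\ge y\ge0$, we obtain
\[
|e^{\lambda(P)}-Q_\lambda|^\theta\le\prod_j(|f_j|+R_j)^\theta-\prod_j|f_j|^\theta\le\prod_j(W_j+R_j')-\prod_jW_j=:\Delta_{\lambda,\theta}.
\]
This is \eqref{sand}. The logarithms of the lengths are at most $3\sum_j\ell_j^2\log X_j\ll b^3/\delta=L/b$.

By \eqref{subg} we have $\|R_j\|_r\le(Cr\ell^{-1/2})^\ell$. Taylor's theorem also gives
\[
|Q_j(\lambda)-e^{\lambda(\cL_j)}|\ll e^{q\sqrt{V_j}}(R_j+2^{-\ell/2}).
\]
Hence each of
\[
Q_j(\lambda)-e^{\lambda(\cL_j)},\qquad W_j-e^{\theta\Re\lambda(\cL_j)},\qquad R_j'
\]
is $O(2^{-\ell_j/2})$ in every fixed $L^r$ norm. By H\"older's inequality this remains true after multiplication by the $j$-th factor $F_j\in\{1,e^{\cL_j(w')}\}$ of $F$.

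Let $h_j=F_je^{\lambda(\cL_j)}$ and $\tilde h_j=F_jQ_j(\lambda)$. As $\E\log|h_j|=0$, Jensen's inequality gives $\|h_j\|_r\ge1$. Expanding the product and using the independence of the blocks,
\[
\Big\|\prod_j\tilde h_j-\prod_jh_j\Big\|_r\le\prod_j\big(\|h_j\|_r+C2^{-\ell_j/2}\big)-\prod_j\|h_j\|_r\ll2^{-b/2}\Big\|\prod_jh_j\Big\|_r.
\]
This is the first bound in \eqref{rel}. For the second, compare both $F\prod_j(W_j+R_j')$ and $F\prod_jW_j$ with $Fe^{\theta\Re\lambda(\cL)}$ in the same way.
\end{proof}

\subsection{A limiting Gaussian field}

Define a weighted mean and a normalized Euler product by
\[
\av f_*=\cA^{-1}\big\langle|e^{P(1)}|^{2s}f\big\rangle,\qquad E(w)=e^{P(w)-P(1)}.
\]

\begin{proposition}\label{pr:gauss}
For every balanced functional $\lambda$,
\begin{equation}\label{transfer}
\big\langle e^{\lambda(P)}\big\rangle=\E e^{\lambda(\cL)}+O(e^{-cb}\cA).
\end{equation}
For every functional $\lambda$,
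\begin{equation}\label{gauss}
\big\langle e^{\lambda(P-P(1))}\big\rangle_*=\E e^{\lambda(\log\cE_s)}+O(\delta+e^{-cb}).
\end{equation}
Let $\cK$ be a compact subset of the interior of $\cD$, and let $\delta\to0$ and $b\to\infty$. Then under $\av\cdot_*$ the function $E$ converges in law to $\cE_s$ in $C(\cK)$, and each moment of $\sup_\cK|E|$ stays bounded.
\end{proposition}

\begin{proof}
By \eqref{sand} and \eqref{mv},
\[
\big\langle e^{\lambda(P)}\big\rangle=\E Q_\lambda+O\big(\E\Delta_{\lambda,1}+T^{-7/10}\E|Q_\lambda|\big).
\]
Now \eqref{transfer} follows from \eqref{rel}, since $\E|e^{\lambda(\cL)}|\ll\cA$ by Lemma \ref{le:euler}(i).

For \eqref{gauss}, add to each $\mu_i$ an atom of mass $s-\mu_i(\cD)$ at $1$. The new functional is balanced, and its exponent in Lemma \ref{le:euler}(i) is
\[
-s^2\log2+s\int\log\frac2{1+w}\,d\mu_1+s\int\log\frac2{1+\overline{w'}}\,d\mu_2-\iint\log\frac{2(w+\overline{w'})}{(1+w)(1+\overline{w'})}\,d\mu_1d\mu_2.
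\]
The last fraction is $1-z\overline{z'}$, where $z=\frac{1-w}{1+w}$ and $z'=\frac{1-w'}{1+w'}$. Since $\E[G(z)\overline{G(z')}]=-\log(1-z\overline{z'})$, this proves \eqref{gauss}.

Taking $\lambda$ to be $i$ times a real linear form gives convergence of the finite-dimensional distributions, and in particular $\av1_*\to1$. Taking $\lambda(f)=r\Re f(w)$ bounds $\av{|E(w)|^r}_*$ uniformly on $\cD$. Subharmonicity then bounds the moments of the supremum on any smaller disc, and Montel's theorem gives tightness.
\end{proof}

\section{Moments off the critical line}\label{se:off}

In this section we assume \eqref{U} and write $Z(w)=\zeta(\frac12+\delta w+it)$.

\begin{lemma}\label{le:lines}
Uniformly for $\frac12-\frac1L\le\sigma\le2$, we have $\int_{T/2}^{3T}|\zeta(\sigma+it)|^{2s}dt\ll TL^{s^2}$.
\end{lemma}

\begin{proof}
For $\sigma\ge\frac12$, bound $|\zeta(\sigma+it)|^{2s}$ by its integral against harmonic measure on the boundary of the rectangle $[\frac12,2]\times[t-\frac T4,t+\frac T4]$. The horizontal sides have measure $O(e^{-cT})$, so they and the right side contribute $O(1)$. The measure on the left side has mass at most $1$ and depends on $t$ only by translation. Integrate in $t$ and apply \eqref{U}. For $\sigma<\frac12$ use the functional equation.
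\end{proof}

\begin{proposition}\label{pr:approx}
For every compact subset $\cK$ of the interior of $\cD$,
\[
\Big\langle\sup_\cK|Z-e^P|^{2s}\Big\rangle\ll e^{-cb}\cA.
\]
\end{proposition}

\begin{proof}
By subharmonicity it suffices to bound $\av{|Z(w)-e^{P(w)}|^{2s}}$ uniformly for $w\in\cD$. Fix a smooth function $\phi$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Put
\[
D=\sum_m\phi\Big(\frac{\log m}{\log X}\Big)\frac{\omega(m)}{m^{1/2+\delta w}},\qquad H(z)=-\frac1z\int\phi'(v)e^{bvz}dv.
\]
The function $H$ has residue $1$ at $0$ and decays rapidly in vertical strips. For $x>0$ it satisfies $\frac1{2\pi i}\int_{\Re z=x}H(z)e^{-zu}dz=\phi(u/b)$. All integers occurring in $D$ are at most $X$. So for both $F=e^{\cL}$ and, at $\omega_p=p^{-it}$, $F=Z$, we have
\[
D=\frac1{2\pi i}\int_{\Re w'=1/\delta}F(w')H(w'-w)\,dw'.
\]
Moving the line of integration gives
\begin{equation}\label{mellin}
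D=F(w)+\frac1{2\pi i}\int_{\Re w'=x_0}F(w')H(w'-w)\,dw'.
\end{equation}
When $F=Z$ there is an additional term from the pole of $\zeta$, of size $O(X^{1/2}T^{-2})=O(T^{-1})$. On the new line $\Re(w'-w)\le-x_0$, so integration by parts gives
\begin{equation}\label{Hb}
H(w'-w)\ll_Ae^{-cb}(1+|w'|)^{-A}\qquad\text{for every }A.
\end{equation}

\emph{Comparison of $Z$ with $D$.} Take $F=Z$ in \eqref{mellin}. The range $|\Im w'|>T/4$ contributes $O(T^{-1})$, because $\zeta$ grows polynomially. For integers $|m|\le T/4$ let $M_m=\sup_{|y-m|\le1}|Z(x_0+iy)|$. By \eqref{Hb} with $A=2+1/s$,
\[
|Z(w)-D|\ll T^{-1}+e^{-cb}\max_m\,(1+|m|)^{-1/s}M_m.
\]
Subharmonicity and Lemma \ref{le:lines} give $\av{M_m^{2s}}\ll L^{s^2}$. We raise to the power $2s$ and replace the maximum by a sum. Since $L=b^4/\delta$, after reducing $c$ this yields
\begin{equation}\label{ZD}
\av{|Z(w)-D|^{2s}}\ll e^{-cb}\cA.
\end{equation}

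\emph{Comparison of $D$ with $e^P$.} Here $P$ and $\cL$ are evaluated at $w$ unless indicated otherwise. Let $K=\lceil s\rceil$, $\kappa=s/K$ and $S=De^{(\kappa-1)P}-e^{\kappa P}$. Then $D-e^P=Se^{(1-\kappa)P}$. By H\"older's inequality and \eqref{transfer},
\begin{equation}\label{holder}
\av{|D-e^P|^{2s}}\le\av{|S|^{2K}}^\kappa\av{|e^P|^{2s}}^{1-\kappa}\ll\av{|S|^{2K}}^\kappa\cA^{1-\kappa}.
\end{equation}
Apply Lemma \ref{le:poly} with $\theta=1$ to the functionals $(\kappa-1)f(w)$ and $\kappa f(w)$, and call the resulting polynomials $Q',\Delta'$ and $Q'',\Delta''$. Then
\[
|S|\le|DQ'-Q''|+|D\Delta'|+\Delta''.
\]
The $2K$-th power of each term is a non-negative polynomial of length $T^{O(1/b)}$. So \eqref{mv} gives
\begin{equation}\label{three}
\av{|S|^{2K}}^{1/2K}\ll\|DQ'-Q''\|_{2K}+\|D\Delta'\|_{2K}+\|\Delta''\|_{2K}.
\end{equation}
Write
\[
DQ'-Q''=D\big(Q'-e^{(\kappa-1)\cL}\big)+\big(D-e^{\cL}\big)e^{(\kappa-1)\cL}+\big(e^{\kappa\cL}-Q''\big).
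\]
In each of the five resulting terms, replace $D$ (where it occurs) using \eqref{mellin} with $F=e^{\cL}$, and apply Minkowski's inequality. By Lemma \ref{le:euler}(ii),
\[
\big\|e^{\cL(w')+(\kappa-1)\cL(w)}\big\|_{2K}\ll\cA^{1/2K}(2+|w'|)^C,
\]
both for $w'=w$ and for $\Re w'=x_0$. The integrals in $w'$ converge by \eqref{Hb}. The term containing $D-e^\cL$ gains a factor $e^{-cb}$ from \eqref{Hb}, and the other four gain it from \eqref{rel}. Hence \eqref{three} is $O(e^{-cb}\cA^{1/2K})$. Together with \eqref{holder} and \eqref{ZD}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:func}]
Choose $\cD$ with $\cK\cup\{1\}$ in its interior, and let $\tilde Z=e^{-P(1)}Z$. By homogeneity, $\av{\Psi(Z)}=\cA\langle\Psi(\tilde Z)\rangle_*$. Proposition \ref{pr:approx} says that $\langle\sup_\cK|\tilde Z-E|^{2s}\rangle_*\to0$. By Proposition \ref{pr:gauss}, it follows that $\tilde Z$ converges in law to $\cE_s$ and that $\sup_\cK|\tilde Z|^{2s}$ is uniformly integrable. Continuity at $0$ and homogeneity give $\Psi(f)\ll\sup_\cK|f|^{2s}$. Therefore $\langle\Psi(\tilde Z)\rangle_*\to\E\Psi(\cE_s)$.
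\end{proof}

\begin{proof}[Proof of Theorem \ref{th:meso}]
Take $\delta=\sigma-\frac12$, $\cK=\{|w-1|\le\frac14\}$ and $\Psi(f)=|f(1)|^{2s-2h}|f'(1)|^{2h}$, where $f'(1)$ is defined by Cauchy's integral over $\partial\cK$. We have $Z'(1)=\delta\zeta'(\sigma+it)$, $\cE_s(1)=1$ and $\cE_s'(1)=-\frac12(s+\cN_1)$. Finally,
\[
\E|s+\cN_1|^{2h}=\frac1\pi\int_{\mathbb C}|z|^{2h}e^{-|z-s|^2}d^2z=e^{-s^2}\sum_{k\ge0}\frac{\Gamma(h+k+1)}{(k!)^2}s^{2k},
\]
which is the numerator in \eqref{meso}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:micro}]
The last two proofs apply to every admissible interval $J$. So there are $C,\delta_0$ such that the claim holds on each $J$ when $C/L\le\sigma-\frac12\le\delta_0$.

Suppose that $\sigma<\sigma_1:=\frac12+C/L$. The upper bound follows from Lemma \ref{le:lines}, by Cauchy's estimate and subharmonicity on discs of radius $1/(2L)$. For the lower bound, apply the proof of that lemma to $\zeta'$, with the left side of the rectangle at $\sigma$. This gives
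\[
TL^{s^2+2s}\ll\int_{5T/4}^{7T/4}|\zeta'(\sigma_1+it)|^{2s}dt\le\int_T^{2T}|\zeta'(\sigma+it)|^{2s}dt+O(T).\qedhere
\]
\end{proof}

\section{Moments of high derivatives on the critical line}\label{se:line}

From now on $\cD=\{|w-1|\le\frac12\}$, and $\Gamma$ is the segment from $1-\frac i4$ to $1+\frac i4$. The integer $n$ is large, and implied constants do not depend on it unless it appears as a subscript.

\subsection{The limiting constant}

Let
\[
d\nu_n(w)=\frac{n!}{2\pi i\,n^n}\,e^{nw}w^{-n-1}dw.
\]
On the line $w=1+iy$, Stirling's formula gives $|d\nu_n|\ll\sqrt n\,(1+y^2)^{-(n+1)/2}dy$. So for fixed $j\ge0$, the integral of $|w-1|^j|d\nu_n|$ is $O(n^{-j/2})$ over $\Gamma$ and $O(e^{-cn})$ over the rest of the line.

By residues, $\int_{\Re w=1}w^jd\nu_n=n(n-1)\cdots(n-j+1)/n^j$ for $j<n$. Hence $m_j=\int_{\Re w=1}(w-1)^jd\nu_n$ is a polynomial in $1/n$, and
\[
m_0=1,\qquad m_1=0,\qquad m_2=-1/n,\qquad m_j\ll n^{-2}\quad(j\ge3).
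\]
Define
\[
Y_n=\int_\Gamma\cE_s\,d\nu_n,\qquad B_n=\E|Y_n|^{2s}.
\]

\begin{lemma}\label{le:Bn}
Fix an integer $A\ge s$.

(i) We have $B_n=\sum_{j<A}c_j(s)n^{-j}+O(n^{-A})$, where the $c_j$ are polynomials, $c_0=1$ and $c_1(s)=-s^2(s+1)/4$.

(ii) Let $Y$ be a function on a space with a finite positive measure. Suppose that the integrals of $Y^j\bar Y^k$ equal $\E[Y_n^j\bar Y_n^k]+O(\eta)$ for $0\le j,k\le2A$. Let $\psi$ be continuous on $\mathbb C$ with
\begin{equation}\label{psi}
\psi(y)=|y|^{2s}+O(|y-1|^{2A}+|y-1|^{4A}).
\end{equation}
Then the integral of $\psi(Y)$ is $B_n+O(\eta+n^{-A})$.
\end{lemma}

\begin{proof}
The supremum over $\Gamma$ of each derivative of $\cE_s$ has moments of all orders. So in every fixed $L^r$ norm,
\begin{equation}\label{Yexp}
Y_n=\sum_{j<2A}\frac{m_j}{j!}\,\cE_s^{(j)}(1)+O(n^{-A}),\qquad Y_n-1=O(n^{-1}).
\end{equation}
Let $\mathcal T$ be the Taylor polynomial of $|y|^{2s}$ at $y=1$, in the variables $y$ and $\bar y$, of degree $2A-1$. Since $A\ge s$, we have $|y|^{2s}=\mathcal T(y)+O(|y-1|^{2A})$ on all of $\mathbb C$. Therefore $B_n=\E\mathcal T(Y_n)+O(n^{-A})$.

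Inserting \eqref{Yexp} gives the expansion in (i). Its coefficients are polynomials in $s$, because each $\cE_s^{(j)}(1)$ is a polynomial in $s,\cN_1,\dots,\cN_j$. From $\E\cE_s(w)=(2/(1+w))^s$ we get $c_1=-s\,\E\cE_s''(1)=-s^2(s+1)/4$.

For (ii), we have $\psi=\mathcal T+O(|y-1|^{2A}+|y-1|^{4A})$. Both $\mathcal T$ and this majorant are polynomials of degree at most $2A$ in each of $y$ and $\bar y$. Their integrals at $Y$ are therefore within $O(\eta)$ of their means at $Y_n$. The mean of the majorant at $Y_n$ is $O(n^{-A})$.
\end{proof}

\subsection{Proof of Theorem \ref{th:exp}}

We may assume that $A\ge s$. Take $\delta=n/L$, so that $b=n^{1/4}$ and $\cA=a_s(L/2n)^{s^2}$. Cauchy's formula on the square with vertices $\pm1\pm i$ reads
\begin{equation}\label{cauchy}
(-L)^{-n}\zeta^{(n)}(\tfrac12+it)=\oint Z(-w)e^{-nw}d\nu_n(w).
\end{equation}
Write the functional equation as $\zeta(z)=\chi(z)\zeta(1-z)$. In the relevant region $\chi'/\chi=-L+O(1)$, so
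\begin{equation}\label{fe}
Z(-w)e^{-nw}=\chi(\tfrac12+it)\,\overline{Z(\bar w)}\,(1+O(\delta)).
\end{equation}
Let $\cM$ be the supremum of $|Z(w)|$ for $0\le\Re w\le1$ and $|\Im w|\le1$. By Lemma \ref{le:lines} and subharmonicity on discs of radius $1/n$ in $w$,
\[
\av{\cM^{2s}}\ll n^2L^{s^2}\ll n^{2+s^2}\cA.
\]

On the left half of the square, $|e^{-nw}d\nu_n|\ll\sqrt n\,e^{-n}|dw|$ and $|Z(-w)|\le\cM$. On the right half we use \eqref{fe}. Outside $\Gamma$ we have $\Re w-1-\log|w|\le-c$ there, so $|d\nu_n|\ll e^{-cn}|dw|$. Complex conjugation of $w$ turns the density of $\nu_n$ on $\Gamma$ into its conjugate. It follows that
\begin{equation}\label{reduce}
L^{-n}|\zeta^{(n)}(\tfrac12+it)|=\Big|\int_\Gamma Z\,d\nu_n\Big|+O\Big(\delta\sup_\Gamma|Z|+e^{-cn}\cM\Big).
\end{equation}

By Propositions \ref{pr:gauss} and \ref{pr:approx}, the right-hand side is $|\int_\Gamma e^Pd\nu_n|+g$, where $\av{|g|^{2s}}\ll(\delta^{2s}+e^{-cb})\cA$. Put $Y=\int_\Gamma E\,d\nu_n$. Since $\nu_n$ has bounded total variation, integrating \eqref{gauss} shows that
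\begin{equation}\label{Ymom}
\big\langle Y^j\bar Y^k\big\rangle_*=\E[Y_n^j\bar Y_n^k]+O(\delta+e^{-cb}),\qquad0\le j,k\le2A.
\end{equation}
Lemma \ref{le:Bn}(ii) now gives
\[
\Big\langle\Big|\int_\Gamma e^Pd\nu_n\Big|^{2s}\Big\rangle=\cA\av{|Y|^{2s}}_*=\cA\big(B_n+O(\delta+n^{-A})\big).
\]
To account for $g$, use Minkowski's inequality if $2s\ge1$ and subadditivity of $x^{2s}$ if $2s<1$. We conclude that
\begin{equation}\label{zetafinal}
\av{|\zeta^{(n)}(\tfrac12+it)|^{2s}}=L^{2ns}\cA\big(B_n+O(n^{-A}+\delta^{\min(1,2s)})\big).
\end{equation}
The theorem follows from Lemma \ref{le:Bn}(i). \qed

\section{The random matrix asymptotics}\label{se:cue}

We show that the same constant $B_n$ governs the CUE.

\begin{proposition}\label{pr:cue}
Fix $s,A>0$. For each large $n$, as $N\to\infty$,
\[
\E|\Lambda_N^{(n)}(1)|^{2s}=\frac{N^{s^2+2ns}}{(2n)^{s^2}}\big(B_n+O(n^{-A})+o(1)\big),
\]
where the implied constant does not depend on $n$.
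\end{proposition}

\begin{proof}
Let $\delta=n/N$ and $Z_N(w)=\Lambda_N(e^{-\delta w})$. For a balanced functional $\lambda$, put $\alpha_j=\int e^{-j\delta w}d\mu_1$ and $\beta_j=\int e^{-j\delta\bar w}d\mu_2$. Then
\[
\lambda(\log Z_N)=-\sum_{j\ge1}\frac{\alpha_j\operatorname{Tr}U^{-j}+\beta_j\operatorname{Tr}U^j}j.
\]
For a partition $\pi$, let $S_\pi(\alpha)$ be the Schur function evaluated at the power sums $-\alpha_j$. The Cauchy identity and orthogonality of characters give Gessel's formula \cite{Ge},
\[
\E e^{\lambda(\log Z_N)}=\sum_{l(\pi)\le N}S_\pi(\alpha)S_\pi(\beta),
\]
where $l(\pi)$ is the number of parts. The sum over all partitions is
\[
\exp\sum_j\frac{\alpha_j\beta_j}j=\delta^{-s^2}\Big(\exp\Big(-\iint\log(w+\overline{w'})\,d\mu_1d\mu_2\Big)+O(\delta)\Big).
\]
The omitted partitions have $|\pi|>N$. Since $\Re(w+\overline{w'})\ge1$ on $\cD$, the same evaluation gives
\[
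\sum_{|\pi|>N}|S_\pi(\alpha)|^2\le e^{-\delta N/2}\exp\sum_j\frac{e^{j\delta/2}|\alpha_j|^2}j\ll e^{-n/2}\delta^{-s^2},
\]
and likewise for $\beta$. By the Cauchy--Schwarz inequality, Lemma \ref{le:euler}(i) therefore holds for $\log Z_N$, with $a_s$ replaced by $1$ and with error $O(\delta+e^{-n/2})$.

As in Proposition \ref{pr:gauss}, it follows that \eqref{Ymom} holds, with this error, for $Y=Z_N(1)^{-1}\int_\Gamma Z_N\,d\nu_n$ under Haar measure weighted by $(2\delta)^{s^2}|Z_N(1)|^{2s}$. Lemma \ref{le:Bn}(ii) gives
\[
\E\Big|\int_\Gamma Z_N\,d\nu_n\Big|^{2s}=(2\delta)^{-s^2}\big(B_n+O(\delta+n^{-A})\big).
\]

Substituting $z=e^{\delta w}$ in Cauchy's formula, the analogues of \eqref{cauchy} and \eqref{fe} are
\begin{gather*}
N^{-n}\Lambda_N^{(n)}(1)=\oint Z_N(-w)e^{-nw}(1+O(n\delta))\,d\nu_n,\\
Z_N(-w)e^{-nw}=\det(-U^\dagger)\,\overline{Z_N(\bar w)}.
\end{gather*}
So \eqref{reduce} holds for $\Lambda_N$ with error $O((n\delta+e^{-cn})\cM)$, where $\cM$ is now formed from $Z_N$. By \cite{KS}, $\E|\Lambda_N(z)|^{2s}\ll N^{s^2}$ for $|z|=1$. Subharmonicity and the functional equation extend this to $|z|\le e^{1/N}$, and hence $\E\cM^{2s}\ll n^2N^{s^2}$. Since $\delta\to0$ as $N\to\infty$, the proposition follows as \eqref{zetafinal} did.
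\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Divide \eqref{zetafinal} by $a_s$ times the formula of Proposition \ref{pr:cue}, and let $T\to\infty$ with $n$ fixed. By Lemma \ref{le:Bn}(i) we have $B_n\ge\frac12$ for large $n$, and \eqref{main} follows.
\end{proof}

\section{Proof of the unconditional lower bounds}\label{se:low}

For $s\le2$, Theorem \ref{th:low} is contained in the results above. So let $s>2$ and $\theta=2s/(2s-1)$. We use neither \eqref{U} nor Proposition \ref{pr:approx}.

Let $\nu$ be a measure on $\cD$ of bounded total variation, and let $Y=\int E\,d\nu$. For a fixed polynomial $\Pi$ in $y$ and $\bar y$, put
\[
\psi(y)=2s\Re(y\Pi(y))-(2s-1)|\Pi(y)|^\theta.
\]
If $\Pi(y)$ is replaced by $|y|^{2s-2}\bar y$, then $\psi(y)$ becomes $|y|^{2s}$.

\begin{lemma}\label{le:dual}
There is a polynomial $Q$, of length $T^{O(1/b)}$ and involving only primes $p\le X$, with $\|Q\|_\theta^\theta\ll\cA$ and the following property. If a function $F(t)$ satisfies
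\begin{equation}\label{first}
\av{FQ}=\int\E[e^{\cL(w)}Q]\,d\nu(w)+O(\eta\cA),
\end{equation}
then $\av{|F|^{2s}}\ge\cA\big(\av{\psi(Y)}_*-O(\eta+e^{-cb})\big)$.
\end{lemma}

\begin{proof}
For a function $f$ on $\cD$ put
\[
W(f)=e^{(s-1)f(1)+s\overline{f(1)}}\;\Pi\Big(\int e^{f-f(1)}d\nu\Big).
\]
Expanding $\Pi$, we can write $W(f)=\int e^{\lambda(f)}d\tau(\lambda)$. Here $\tau$ has bounded total variation and each $\lambda$ has masses $s-1$ and $s$. Thus both $\theta\Re\lambda$ and $f\mapsto f(w)+\lambda(f)$ are balanced.

Let $Q=\int Q_\lambda\,d\tau$. By Lemmas \ref{le:euler} and \ref{le:poly}, \eqref{mv} and Minkowski's inequality,
\[
\|Q\|_\theta^\theta\ll\cA,\qquad\|Q-W(\cL)\|_\theta^\theta+\av{|Q-W(P)|^\theta}\ll e^{-cb}\cA.
\]
Since $\|e^{\cL(w)}\|_{2s}^{2s}\ll\cA$, H\"older's inequality lets us replace $Q$ by $W(\cL)$ on the right of \eqref{first}. By \eqref{transfer} we may then replace $\E[e^{\cL(w)}W(\cL)]$ by $\langle e^{P(w)}W(P)\rangle$. This gives
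\[
\av{FQ}=\cA\big(\av{Y\Pi(Y)}_*+O(\eta+e^{-cb})\big).
\]
Minkowski's inequality similarly gives $\av{|Q|^\theta}=\cA(\av{|\Pi(Y)|^\theta}_*+O(e^{-cb}))$. Now average Young's inequality $|F|^{2s}\ge2s\Re(FQ)-(2s-1)|Q|^\theta$ over $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:low}]
By \cite[Theorem 4.11]{T}, for $\frac12-\frac1L\le\Re z\le2$ and $T/2\le\Im z\le3T$,
\begin{equation}\label{afe}
\zeta(z)=\sum_{m\le T}m^{-z}+O(T^{-1/2}).
\end{equation}
For $Q$ as in Lemma \ref{le:dual}, the mean $\E[\omega(m)Q]$ vanishes unless $m\le T^{1/10}$ and all prime factors of $m$ are at most $X$. Hence
\begin{equation}\label{diag}
\sum_{m\le T}m^{-1/2-\delta w}\,\E[\omega(m)Q]=\E[e^{\cL(w)}Q].
\end{equation}

\emph{Off the line.} Let $\delta=\sigma-\frac12$. Choose $\nu$ so that $\int f\,d\nu$ equals $f(1)$ or $f'(1)$ for holomorphic $f$, and take $F=\int Z\,d\nu$. Then \eqref{first} holds with $\eta=T^{-1/5}$, by \eqref{afe}, \eqref{mv}, \eqref{diag} and the bound $\sup|Q|\le T^{1/5}\E|Q|$.

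In the first case $Y=1$, and we take $\Pi=1$. In the second case Proposition \ref{pr:gauss} gives $\av{\psi(Y)}_*\to\E\psi(\cE_s'(1))$. The variable $\cE_s'(1)$ is Gaussian, so polynomials are dense in $L^2$ of its law. Letting $\Pi$ approach $|y|^{2s-2}\bar y$ in that space proves the claim.

\emph{On the line.} Fix a large $n$ and let $\delta=n/L$. For $|u|\le1/L$, the functional equation, Stirling's formula and \eqref{afe} give
\[
\zeta(\tfrac12+it-u)=\chi(\tfrac12+it)\sum_{m\le T}m^{-1/2+it}\Big(\frac t{2\pi m}\Big)^u+O(T^{-1/2}).
\]
By Cauchy's estimate,
\begin{equation}\label{Fn}
L^{-n}|\zeta^{(n)}(\tfrac12+it)|=|F|+O_n(T^{-1/2}),\qquad F=\sum_{m\le T}\frac{\rho_m(t)}{m^{1/2+it}},
\end{equation}
where $\rho_m(t)=L^{-n}\log^n(t/2\pi m)$. These weights have supremum and variation $O_n(1)$ on $[T,2T]$. So the proof of \eqref{mv}, with an integration by parts, gives
\[
\av{FQ}=\sum_{m\le T^{1/10}}\av{\rho_m}m^{-1/2}\,\E[\omega(m)Q]+O_n(T^{-1/5}\cA).
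\]
For these $m$, a residue computation shows that $\rho_m(t)=\int_{\Re w=1}(t/2\pi Tm)^{\delta w}d\nu_n(w)$. By \eqref{diag}, the sum therefore equals
\[
\int_{\Re w=1}(1+O(\delta|w|))\,\E[e^{\cL(w)}Q]\,d\nu_n(w).
\]
On this whole line, $|\E[e^{\cL(w)}Q]|\le\|e^{\cL(1)}\|_{2s}\|Q\|_\theta\ll\cA$. Hence \eqref{first} holds with $\nu=\nu_n|_\Gamma$ and $\eta=\delta+e^{-cn}+O_n(T^{-1/5})$.

We may assume that $A\ge s$ is an integer. Let $\Pi$ be the Taylor polynomial of $|y|^{2s-2}\bar y$ at $y=1$ of degree $2A-1$. Then $\psi$ satisfies \eqref{psi}. The estimate \eqref{Ymom} did not use \eqref{U}, so Lemma \ref{le:Bn}(ii) gives $\av{\psi(Y)}_*=B_n+O(\delta+n^{-A})$. The result now follows from Lemma \ref{le:dual} and Proposition \ref{pr:cue}.
\end{proof}

\begin{remark}\label{rem:nec}
Let $u_m=\log m/\log(t/2\pi)$ and fix $j$. By \eqref{afe}, Cauchy's estimate and the proof of \eqref{Fn}, both
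\[
\sum_{m\le T}u_m^j\,m^{-1/2-it}\qquad\text{and}\qquad\sum_{m\le T}(1-u_m)^j\,m^{-1/2-it}
\]
are $O_j(L^{-j}|\zeta^{(j)}(\frac12+it)|+T^{-1/2})$. Expanding $(u+(1-u))^{2n-1}$ shows that $1$ is a linear combination of the polynomials $u^j$ and $(1-u)^j$ with $n\le j<2n$. Therefore
\[
|\zeta(\tfrac12+it)|\ll_n T^{-1/2}+\sum_{n\le j<2n}L^{-j}|\zeta^{(j)}(\tfrac12+it)|.
\]
By Proposition \ref{pr:cue}, it follows that for each $s>0$ the conclusion of Theorem \ref{th:main} is equivalent to \eqref{U}.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AGKW} T. Assiotis, M. A. Gunes, J. P. Keating and F. Wei. Exchangeable arrays and integrable systems for characteristic polynomials of random matrices. Preprint, 2024.

\bibitem{AKW} T. Assiotis, J. P. Keating and J. Warren. On the joint moments of the characteristic polynomials of random unitary matrices. \emph{Int. Math. Res. Not.}, 2022. arXiv:2005.13961.

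\bibitem{C83} J. B. Conrey. Zeros of derivatives of Riemann's xi-function on the critical line. \emph{J. Number Theory}, 16:49--74, 1983.

\bibitem{C88} J. B. Conrey. The fourth moment of derivatives of the Riemann zeta-function. \emph{Quart. J. Math. Oxford}, 39:21--36, 1988.

\bibitem{CG} J. B. Conrey and A. Ghosh. On mean values of the zeta-function. \emph{Mathematika}, 31:159--161, 1984.

\bibitem{CRS} J. B. Conrey, M. O. Rubinstein and N. C. Snaith. Moments of the derivative of characteristic polynomials with an application to the Riemann zeta function. \emph{Comm. Math. Phys.}, 267:611--629, 2006.

\bibitem{CH} M. J. Curran and A. Heycock. Sharp bounds for joint moments of the Riemann zeta function. Preprint, 2024.

\bibitem{DP} B. Durkan and T. Page. Amplified moments of the Riemann zeta function. arXiv:2606.27323.

\bibitem{Ge} I. M. Gessel. Symmetric functions and P-recursiveness. \emph{J. Combin. Theory Ser. A}, 53:257--285, 1990.

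\bibitem{GMS} A. Grover, F. Mezzadri and N. Simm. Higher order derivative moments of CUE characteristic polynomials and the Riemann zeta function. arXiv:2604.03051.

\bibitem{Ha} A. J. Harper. Sharp conditional bounds for moments of the Riemann zeta function. arXiv:1305.4618.

\bibitem{HRS} W. Heap, M. Radziwi\l\l\ and K. Soundararajan. Sharp upper bounds for fractional moments of the Riemann zeta function. \emph{Quart. J. Math.}, 70:1387--1396, 2019.

\bibitem{HS} W. Heap and K. Soundararajan. Lower bounds for moments of zeta and $L$-functions revisited. \emph{Mathematika}, 68:1--14, 2022.

\bibitem{HB} D. R. Heath-Brown. Fractional moments of the Riemann zeta-function. \emph{J. London Math. Soc.}, 24:65--78, 1981.

\bibitem{Hu} C. P. Hughes. \emph{On the characteristic polynomial of a random unitary matrix and the Riemann zeta function}. PhD thesis, University of Bristol, 2001.

\bibitem{In} A. E. Ingham. Mean-value theorems in the theory of the Riemann zeta-function. \emph{Proc. London Math. Soc.}, 27:273--300, 1928.

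\bibitem{KS} J. P. Keating and N. C. Snaith. Random matrix theory and $\zeta(1/2+it)$. \emph{Comm. Math. Phys.}, 214:57--89, 2000.

\bibitem{KW} J. P. Keating and F. Wei. Joint moments of higher order derivatives of CUE characteristic polynomials I: asymptotic formulae. \emph{Int. Math. Res. Not.}, 2024.

\bibitem{NW} J. Najnudel and F. Wei. Joint complex moments of the Riemann zeta function and its derivative. arXiv:2611.21551.

\bibitem{RS} M. Radziwi\l\l\ and K. Soundararajan. Moments and distribution of central $L$-values of quadratic twists of elliptic curves. \emph{Invent. Math.}, 202:1029--1068, 2015.

\bibitem{RuS} Z. Rudnick and K. Soundararajan. Lower bounds for moments of $L$-functions. \emph{Proc. Natl. Acad. Sci. USA}, 102:6837--6838, 2005.

\bibitem{SW} N. Simm and F. Wei. On moments of the derivative of CUE characteristic polynomials and the Riemann zeta function. \emph{J. London Math. Soc.}, 113, 2026. Section numbers refer to the arXiv version.

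\bibitem{So} K. Soundararajan. Moments of the Riemann zeta function. \emph{Ann. of Math.}, 170:981--993, 2009.

\bibitem{T} E. C. Titchmarsh. \emph{The Theory of the Riemann Zeta-Function}. Second edition, revised by D. R. Heath-Brown. Oxford University Press, 1986.

\end{thebibliography}
\end{document}
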